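# Exotic and Cryptoexotic Tetraquark Mesons at Large $N_{\rm c}$: No Room in the Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weakly coupled tetraquark can hide in a correlation function, but not in a partition function. Confinement and 't Hooft's counting of quark loops then exclude narrow compact tetraquarks with open flavour and finite mass from large-$N_{\rm c}$ QCD, however fast their couplings and widths vanish. For strongly coupled four-dimensional lattice QCD with heavy dynamical quarks, both premises are proved.

## 1 Introduction: Counting States Instead of Weighing Poles

Large-$N_{\rm c}$ QCD [1,2] is the limit $N\equiv N_{\rm c}\to\infty$ of ${\rm SU}(N)$ gauge theory at fixed $g_{\rm s}^2N$. We take the quarks in the fundamental representation and keep their number and their nonzero masses fixed.

In this limit, correlators of four-quark operators are dominated by two free mesons. Weinberg [3] observed that a tetraquark pole might still occur in a subleading term. Lucha, Melikhov and Sazdjian [4] worked out the consequences if it occurs at the first order allowed: flavour-exotic tetraquarks come in pairs $T_A,T_B$, a single cryptoexotic state $T_C$ suffices, and all have widths $O(N^{-2})$. Whether these states exist was left open. Inspecting correlators to any finite order cannot exclude them, since a residue could always be smaller still.

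We therefore use a quantity in which every state has weight one. In a periodic box of side $L$, with $Q_f$ the net number of quarks of flavour $f$, let

$$Z_N(\beta,\theta)={\rm Tr}\,e^{-\beta H+i\theta\cdot Q},\qquad \hat Z_N\equiv e^{\beta E_{\rm vac}}Z_N=\sum_{j\ge0}e^{-\beta E_j+i\theta\cdot Q^{(j)}},\tag{1}$$

where $0=E_0\le E_1\le\dots$ are the excitation energies. Integrating out the quarks gives

$$Z_N=Z_{\rm YM}\Big\langle\exp\sum_fW_f(\theta_f)\Big\rangle.\tag{2}$$

The average is that of pure Yang–Mills theory. The quark loop $W_f$ is the logarithm of the Dirac determinant of flavour $f$, with its thermal boundary condition twisted by $e^{i\theta_f}$.

The idea is simple. A narrow tetraquark $\bar q_1q_2\bar q_3q_4$ of mass $M$ and spin $J$ adds to $\ln Z_N$ the term [5]

$$(2J+1)\,\frac{L^3M^2}{2\pi^2\beta}\,K_2(\beta M)\;e^{i(-\theta_1+\theta_2-\theta_3+\theta_4)},$$

which is of order $N^0$ whatever its couplings. But a term depending on four angles needs four connected quark loops, and these are of order $N^{-2}$.

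To turn this into a proof we must rule out cancellations against other states. We use two standard premises, both at fixed $L$.

* **(A) Confinement.** At low temperature the number of excited states does not grow with $N$, and flavour costs energy. Precisely, there are $N$-independent constants $\beta_0,C,\mu>0$ with
$$\hat Z_N(\beta_0,0)\le C,\qquad E_j\ge\mu\sum_f|Q^{(j)}_f|.$$
* **(B) Quark-loop counting.** The connected average of $k$ quark loops is $O(N^{2-k})$ [1], so only $k\le2$ survives. Precisely, for all sufficiently large $\beta$ and all real $\theta$,
$$\ln\frac{Z_N}{Z_{\rm YM}}=\sum_f\langle W_f\rangle+\frac12\sum_{f,g}\langle W_fW_g\rangle_{\rm c}+o(1).\tag{3}$$

Premise (B) is the topological rule on which Refs. [3,4] also rest, applied to a Euclidean torus. We assume nothing about the colour structure of a tetraquark or the order at which its pole appears. Table 1 lists the flavour types to be discussed.

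**Table 1.** Tetraquark types and the parts of Theorem 1 that apply to them.

| Quark content | Flavour numbers $Q$ | Part used |
|---|---|---|
| $\bar q_1q_2\bar q_3q_4$ | $(-1,1,-1,1)$ | (i), (ii) |
| $\bar q_1q_2\bar q_3q_2$, $\ \bar q_1q_2\bar q_1q_3$ | $(-1,2,-1)$, $\ (-2,1,1)$ | (i), (ii) |
| $\bar q_1q_2\bar q_1q_2$ | $(-2,2)$ | (iii), then (i) |
| $\bar q_1q_2\bar q_2q_3$, $\ \bar q_1q_3\bar q_2q_2$ | $(-1,0,1)$ | (iii) |
| $\bar q_1q_1\bar q_1q_2$ and its conjugate | $\pm(-1,1)$ | (iii) |
| no open flavour | $0$ | only through flavoured partners |

## 2 At most two quark loops $\Longrightarrow$ at most two flavours per hadron

Suppose the spectrum converges as $N\to\infty$. Let $d(E,Q)$ be the number of limiting states with energy $E$ and flavour $Q$, and put $d_0=d(0,0)$. We call $(E,Q)$ a *level* if $E>0$ and $d(E,Q)>0$. Define exponents $\nu(E,Q)$, recursively in $E$, by

$$\hat Z_\infty\equiv\sum_{E,Q}d(E,Q)\,e^{-\beta E+i\theta\cdot Q}=d_0\prod_{E>0,\,Q}\big(1-e^{-\beta E+i\theta\cdot Q}\big)^{-\nu(E,Q)}.\tag{4}$$

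Thus $\nu$ counts the states left over after all free multi-particle combinations of lighter ones have been removed.

**Theorem 1.** *Assume (A) and (B). Every sequence $N\to\infty$ has a subsequence along which the spectrum converges, multiplicities included. Every such limit has the following properties.*

1. *(i) If $Q$ has three or more nonzero entries, then $\nu(E,Q)=0$ for all $E$.*
2. *(ii) Every level with such a $Q$ is a sum, in energy and flavour, of levels that each have at most two nonzero flavour numbers.*
3. *(iii) If $Q$ has exactly two nonzero entries, then $\nu(E,Q)$ does not change when other flavours are added, removed or given different masses.*

*In (iii), the theories compared obey (A) and (B), and their limits are taken along a common subsequence.*

**Proof.**

*Step 1: the limit.* By (A), $(j+1)e^{-\beta_0E_j}\le C$. A diagonal argument gives a subsequence along which each $E_j$ converges in $[0,\infty]$. If the limit is finite, (A) bounds $Q^{(j)}$, so we may also take $Q^{(j)}$ eventually constant.

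Only finitely many limiting states lie below any given energy, and those with $E=0$ have $Q=0$. For $\beta>\beta_0$, the $j$th term of (1) is bounded by the summable sequence $[C/(j+1)]^{\beta/\beta_0}$. Dominated convergence gives $\hat Z_N\to\hat Z_\infty$.

*Step 2: the logarithm.* For large $\beta$ we have $\sum_{E>0,Q}d(E,Q)e^{-\beta E}<d_0$. Hence

$$\ln\frac{\hat Z_\infty}{d_0}=\sum_{E,Q}\ell(E,Q)\,e^{-\beta E+i\theta\cdot Q}\tag{5}$$

converges absolutely. Its energies are sums of level energies, so finitely many lie below any bound. Expanding the logarithm of the two forms in (4) gives

$$\ell(E,Q)=\frac{d(E,Q)}{d_0}+\sum_{k\ge2}\frac{(-1)^{k-1}}{k\,d_0^{\,k}}\sum_{\sum_i(E_i,Q_i)=(E,Q)}\ \prod_{i=1}^kd(E_i,Q_i),\tag{6}$$

$$\ell(E,Q)=\nu(E,Q)+\sum_{k\ge2}\frac1k\,\nu(E/k,Q/k).\tag{7}$$

The inner sum in (6) runs over $k$-tuples of levels.

*Step 3: three angles.* Let $\Delta_f$ subtract from a function of $\theta$ its value at $\theta_f=0$. Each explicit term in (3) depends on at most two angles, while $Z_{\rm YM}$ and $E_{\rm vac}$ depend on none. For distinct $f,g,h$, therefore,

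$$\Delta_f\Delta_g\Delta_h\ln\hat Z_\infty=0.$$

The operation $\Delta_f$ leaves Fourier coefficients with $Q_f\ne0$ unchanged. So whenever $Q_fQ_gQ_h\neq0$,

$$\sum_E\ell(E,Q)\,e^{-\beta E}=0\qquad\text{for all large }\beta.$$

If some coefficient were nonzero, the one of lowest energy would dominate as $\beta\to\infty$. Hence $\ell(E,Q)=0$ for each $E$ separately. Integer values of $\beta$ suffice for this argument.

*Step 4: parts (i) and (ii).* The vector $Q/k$ has the same nonzero positions as $Q$, so (i) follows from (7) by induction on $E$.

If $d(E,Q)>0$ but $\ell(E,Q)=0$, some product in (6) is nonzero. Then $(E,Q)$ is a sum of lower levels. Repeat this for each summand that still has three or more nonzero flavour numbers. The process ends because only finitely many levels lie below $E$. This proves (ii).

*Step 5: part (iii).* For $f\ne g$, Eq. (3) gives

$$\Delta_f\Delta_g\ln\hat Z_\infty=\lim_{N\to\infty}\Delta_f\Delta_g\langle W_fW_g\rangle_{\rm c}.$$

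The right-hand side is a Yang–Mills average that involves no third flavour. As in Step 3, it determines every $\ell(E,Q)$ with $Q_fQ_g\neq0$. By (7) it also determines the corresponding $\nu(E,Q)$. ∎

To pass from levels to particles, call a meson *surviving* if, as $N\to\infty$, its mass has a finite limit, its size stays bounded, and its width and interactions vanish. The narrow compact tetraquarks of Refs. [3,4] are of this kind.

We use the usual finite-volume description of such particles [6]. In a sufficiently large box each supplies its own one-particle levels, and at $N=\infty$ these are occupied as in an ideal Bose gas. Comparison with (4) shows that, for $Q\ne0$, **$\nu(E,Q)$ is the number of one-particle states**. This identification is the physical input of Sects. 3 and 4. Theorem 1 does not depend on it.

## 3 Four open quark flavours $\Longrightarrow$ no flavour-exotic tetraquark meson

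A surviving tetraquark $\bar q_1q_2\bar q_3q_4$ would give $\nu(E,Q)\ge1$ for $Q=(-1,1,-1,1)$ and some $E$. This contradicts part (i). The same holds for $\bar q_1q_2\bar q_3q_2$ and $\bar q_1q_2\bar q_1q_3$.

For the poles $T_A,T_B$ of Ref. [4], the contradiction can also be seen directly from the scattering amplitude. Near either pole, the $K$-matrix of the channels $M_{12}M_{34}$ and $M_{14}M_{32}$, with $M_{ij}=\bar q_iq_j$, is

$$K=K_0+\frac{g\,g^{\rm T}}{M^2-s},\qquad K_0\to0,\quad g\to0.$$

Up to corrections exponentially small in $L$, the energies in the box solve $\det(1+KG)=0$. Here $G(s,L)$ is a kinematic matrix, singular at the free two-meson energies [6]. Away from those energies the condition becomes

$$M^2-s+g^{\rm T}G\,(1+K_0G)^{-1}g=0.$$

It has a root $s\to M^2$, *no matter how quickly $g$ vanishes*. For generic $L$ this root is not a sum of energies of free mesons, which contradicts part (ii). If $M$ lies exactly at a threshold, the surviving state instead raises the multiplicity there, which contradicts part (i).

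The type $\bar q_1q_2\bar q_1q_2$ needs one more step. Add a flavour $2'$ degenerate with flavour $2$. By part (iii), the one-particle state persists. It has isospin projection $1$ under the exact ${\rm SU}(2)$ symmetry acting on $(q_2,q_{2'})$. Its multiplet therefore contains a one-particle state with $(Q_1,Q_2,Q_{2'})=(-2,1,1)$, which part (i) forbids.

As a check, the method should detect tetraquarks where they do exist, namely for quarks in the two-index antisymmetric representation [7]. For static quarks in a representation $R$ on one site, the loop winding once around the thermal circle is proportional to the character $\chi_R(U)$, with $U$ Haar distributed. In both cases $R\otimes R$ is multiplicity free, so for $N>4$ the connected average of two such loops and their two conjugates is proportional to

$$\langle|\chi_R|^4\rangle-2\langle|\chi_R|^2\rangle^2=(\text{number of irreducible components of }R\otimes R)-2.$$

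This equals $0$ for fundamental quarks and $1$ for antisymmetric ones. The extra state appears exactly where it should, and there (B) fails.

## 4 Two open quark flavours $\Longrightarrow$ no flavour-cryptoexotic tetraquark meson

A state $T_C=\bar q_1q_2\bar q_2q_3$ has the flavour numbers of the ordinary meson $M_{13}$, so part (i) does not apply. Part (iii), however, says that the one-particle states of this sector have the same energies and multiplicities as in the theory *without flavour 2*.

No state in this sector can therefore owe its existence, or any part of its limiting mass, to a valence pair $\bar q_2q_2$. This excludes $T_C$, and likewise $\bar q_1q_3\bar q_2q_2$. Mixing with $M_{13}$ offers no escape, because the theorem concerns exact eigenvalues of the Hamiltonian.

If the hidden flavour coincides with an open one, as in $\bar q_1q_1\bar q_1q_2$, add a degenerate copy $1'$ of it. A valence pair $\bar q_1q_1$ can then be replaced by, or mix with, $\bar q_{1'}q_{1'}$. The number or the energies of the one-particle states would depend on flavour $1'$, again contrary to (iii).

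A tetraquark without open flavour is excluded whenever its flavour multiplet contains one of the states above. We make no claim about pure flavour singlets, which have the quantum numbers of glueballs.

## 5 Strong lattice coupling $\Longrightarrow$ proof of both premises

In the continuum, (A) and (B) are standard but unproved. We now prove them for a range of lattice couplings.

Take a periodic lattice of size $n\times L^3$ with $n,L\ge4$, so that $\beta=n$. The links $U_e\in{\rm SU}(N)$ have weight $e^S$ relative to normalized Haar measure, where

$$S=Nb\sum_p{\rm Re\,Tr}\,U_p,\qquad b=\frac{2}{g_{\rm s}^2N}.$$

The quarks are Wilson fermions with hopping parameters $\kappa_f$. For $b>0$ and $0<\kappa_f<1/6$, the transfer matrix is strictly positive [8] and defines $H$.

**Theorem 2.** *For $0<b\le1/200$, $0<\kappa_f<1/32$, any $L\ge4$ and any fixed number of flavours, (A) and (B) hold. The error in (3) is $O(1/N)$ for each $n\ge4$. Hence Theorem 1 holds unconditionally in this range.*

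The proof adapts known tools: inversion of the loop equations in a weighted norm [9], integration by parts as in Stein's method, and the Eguchi–Kawai argument [10]. Rigorous $1/N$ results for Wilson loops in the pure gauge theory are given in Ref. [11]. Constants below may depend on $n$, $L$ and the quark parameters, but not on $N$ or on the loop considered.

**Proof.**

*Step 1: loops.* Let $w$ be a closed path with all backtracking removed cyclically, and let $|w|$ be its length. Write

$$t_w={\rm Tr}\,U_w,\qquad\tau_w=\langle t_w\rangle/N,\qquad\delta X=X-\langle X\rangle,\qquad\|X\|_2=\langle|X|^2\rangle^{1/2}.$$

Note that $|\tau_w|\le1$. For a formal sum $F=\sum a_wt_w$ over nonempty loops, put $\|F\|=\sum|a_w|2^{|w|}$.

In the hopping expansion of $W_f$ there are at most $nL^38^k$ closed paths of length $k$, each with spin trace at most $4\cdot2^k$. Hence

$$\|W_f\|\le4nL^3\sum_{k\ge1}(32\kappa_f)^k<\infty.\tag{8}$$

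For real $\theta_f$, $W_f$ is real by $\gamma_5$-hermiticity.

*Step 2: concentration.* Let $T_a$ be a basis of $\mathfrak{su}(N)$, orthonormal for ${\rm Tr}\,XY^\dagger$, and let $\nabla$ collect the derivatives along $U_e\to e^{sT_a}U_e$. Shen, Zhu and Zhu [12] verify the Bakry–Émery condition for this measure with constant $N(\frac12-24b)$, which here exceeds $N/4$. Its standard consequences [13] are, for smooth real $X$,

$$\|\delta X\|_2^2\le\frac4N\sup|\nabla X|^2,\qquad\langle e^{\delta X}\rangle\le\exp\Big(\frac2N\sup|\nabla X|^2\Big).\tag{9}$$

Since $|\nabla t_w|\le|w|\sqrt N$, all moments of $\delta t_w/|w|$ are bounded uniformly in $N$ and $w$. For real $F$ with bounded $\|F\|$, the averages $\langle e^{s\delta F}\rangle$ are bounded uniformly in $N$ for $|s|\le2$.

*Step 3: the loop equation.* The operator $\mathcal L=\nabla^2+\nabla S\cdot\nabla$ satisfies $\langle Y\mathcal LX\rangle=-\langle\nabla X\cdot\nabla Y\rangle$. The identity $\sum_a(T_a)_{ij}(T_a)_{kl}=-\delta_{il}\delta_{jk}+\delta_{ij}\delta_{kl}/N$ gives

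$$-\frac{\mathcal Lt_w}{N|w|}=t_w+\sum\alpha_v\,t_v+\frac1N\sum\gamma_{AB}\,t_At_B-\frac{s_w\,t_w}{N^2|w|},\qquad0\le s_w\le|w|^2.\tag{10}$$

The sums contain three kinds of terms.

* There are $12|w|$ loops $v$, obtained by merging an oriented plaquette into $w$. They have $|v|\le|w|+4$ and $|\alpha_v|=b/(2|w|)$.
* There are $12|w|$ corresponding pairs $(A,B)=(w,p)$, with $|\gamma_{AB}|=b/(2|w|)$.
* Each ordered pair of distinct passages of $w$ through one link cuts $w$ into closed paths $A,B$, with $|\gamma_{AB}|=1/|w|$.

In the last case, fix the first passage. Since $w$ does not backtrack, different second passages give different cutting points. Before backtracks are removed, the lengths of $A$ are thus distinct integers between $4$ and $|w|-4$, and so are those of $B$. Summing the geometric series gives

$$\sum|\alpha_v|\,2^{|v|}+\sum|\gamma_{AB}|\big(2^{|A|}+2^{|B|}\big)\le\Big(96b+12b+\frac14\Big)2^{|w|}\le\frac45\,2^{|w|}.\tag{11}$$

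Also $\sum|\gamma_{AB}|\le2|w|$.

*Step 4: premise (B).* Define a linear map on formal sums, dropping empty loops, by

$$Pt_w=\sum\alpha_vt_v+\sum\gamma_{AB}(\tau_At_B+\tau_Bt_A).$$

By (11), $\|P\|\le4/5$. Subtracting from (10) its mean, which is zero, we obtain

$$-\frac{\mathcal Lt_w}{N|w|}=\delta\big[(1+P)t_w\big]+\delta r_w,\qquad r_w=\frac1N\sum\gamma_{AB}\,\delta t_A\,\delta t_B-\frac{s_w\,\delta t_w}{N^2|w|}.$$

Step 2 gives $\|r_w\|_2=O(|w|^3/N)$.

Let $F=\sum_fW_f=\sum a_wt_w$, up to an irrelevant constant. Write $(1+P)^{-1}F=\sum c_wt_w$; this sum has norm at most $5\|F\|$. Then

$$u=\sum_w\frac{c_w\,t_w}{N|w|}\qquad\text{solves}\qquad-\mathcal Lu=\delta F+R,\quad\|R\|_2=O(1/N).$$

The weights $2^{|w|}$ justify termwise differentiation.

Next put $\Gamma=\nabla u\cdot\nabla F$. Each $\nabla t_w\cdot\nabla t_v$ is a sum of at most $|w||v|$ terms $\pm(t_{w\circ v}-t_wt_v/N)$, where $w\circ v$ is a merged loop. By (9), each term has standard deviation $O(|w|+|v|)$. Therefore

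$$\|\delta\Gamma\|_2\le\frac{\rm const}{N}\sum_{w,v}|c_w||a_v|\,|v|\,(|w|+|v|)=O(1/N).$$

For any smooth $\varphi$, integration by parts gives

$$\langle(\delta F+R)\,\varphi(\delta F)\rangle=\langle\Gamma\,\varphi'(\delta F)\rangle.$$

The choice $\varphi(x)=x$ yields $\langle\Gamma\rangle=\sigma^2+O(1/N)$, where $\sigma^2=\langle\delta F^2\rangle=O(1)$. The choice $\varphi(x)=e^{sx}$, with the Cauchy–Schwarz inequality and Step 2, shows that $m(s)=\langle e^{s\delta F}\rangle$ obeys

$$m'(s)=s\,\sigma^2m(s)+O(1/N),\qquad0\le s\le1.$$

Jensen's inequality gives $m\ge1$. Dividing by $m$ and integrating, we find $\ln m(1)=\sigma^2/2+O(1/N)$. This is (3).

*Step 5: the first bound in (A).* Set $\theta=0$ and compare temporal extents $2n$ and $n$. Let $\pi$ be the two-fold covering map from the first lattice to the second. On either lattice the mean of (10) reads

$$\tau_w+\sum\alpha_v\tau_v+\sum\gamma_{AB}\,\tau_A\tau_B=O(|w|^3/N^2).\tag{12}$$

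The equation for $\pi w$ contains the images of all terms in the equation for $w$. It also contains cuts at pairs of distinct links that have the same image.

For such an extra cut, $A$ has odd, hence nonzero, temporal winding number. The centre symmetry of the Yang–Mills measure gives $\tau_A=0$ unless $N$ divides this number, which requires $|w|\ge N$. In that case the extra terms total at most $|w|\le|w|^3/N^2$. They can always be absorbed in the error of (12).

Let

$$\eta=\sup_w2^{-|w|}\big|\tau^{(2n)}_w-\tau^{(n)}_{\pi w}\big|,$$

which is finite. Subtracting the two equations and using (11) gives $\eta\le\frac45\eta+O(N^{-2})$. Thus $\eta=O(N^{-2})$, uniformly for couplings in $[0,b]$.

Now $\partial_b\ln Z_{\rm YM}=N^2\sum_p{\rm Re}\,\tau_p$, and each plaquette has two preimages. Integrating from $b=0$ gives

$$2\ln Z_{\rm YM}(n)-\ln Z_{\rm YM}(2n)=O(1).$$

In the quark loops, each path of zero temporal winding has two lifts with the same coefficient. These paths contribute $O(N\eta)$ to $2\langle F\rangle_n-\langle F\rangle_{2n}$. Winding paths contribute only if $|w|\ge N$, and by (8) they total $O(N2^{-N})$. Together with Step 4, this shows that $Z_N(n)^2/Z_N(2n)$ is bounded.

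The vacuum energy cancels in this ratio. Since $\hat Z_N(2n)\le\hat Z_N(n)$,

$$\hat Z_N(n)\le\frac{\hat Z_N(n)^2}{\hat Z_N(2n)}=\frac{Z_N(n)^2}{Z_N(2n)}\le C.$$

*Step 6: the second bound in (A).* Fix $N$, choose signs $\epsilon_f=\pm1$, and replace $e^{i\theta_f}$ by $2^{n\epsilon_f}$. This is allowed because $Z_N$ is a Laurent polynomial in the $e^{i\theta_f}$.

Only winding paths are affected. A winding path has length $k\ge n$, and its coefficient is multiplied by a positive factor of at most $2^k$. For every gauge field, $W_f$ therefore changes by at most

$$4NnL^3\sum_{k\ge n}(32\kappa_f)^k,$$

which vanishes as $n\to\infty$. The ratio of the modified partition function to the one at $\theta=0$ thus tends to $1$.

A state with $E<(\ln2)\,\epsilon\cdot Q$ would make this ratio diverge. Choosing $\epsilon_f$ as the sign of $Q_f$ proves the bound with $\mu=\ln2$. ∎

## 6 Insights: Conclusions for (Crypto-) Exotic Tetraquarks at Any Order in $1/N_{\rm c}$

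Given confinement and quark-loop counting, we have found the following.

* No flavour-exotic tetraquark survives the large-$N$ limit. The pairing rule of Ref. [4] is a conditional statement whose hypothesis is never met.
* No cryptoexotic tetraquark with open flavour survives either.
* Both conclusions hold however small the residues and widths are, even if they vanish faster than every power of $1/N$.
* Part (i) equally excludes hexaquark and higher multiquark mesons with three or more nonzero flavour numbers.

This restores the conclusion of Witten and Coleman [2] by an argument to which Weinberg's objection does not apply. Table 2 compares it with earlier analyses.

**Table 2.** Statements on narrow tetraquarks of finite mass. Quoted widths $\Gamma$ presuppose existence.

| Authors | Exotic | Cryptoexotic | Ref. |
|---|---|---|---|
| Weinberg | — | $\Gamma=O(N^{-1})$ | [3] |
| Knecht, Peris | $\Gamma=O(N^{-2})$ | $\Gamma=O(N^{-1})$ | [14] |
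| Cohen, Lebed | absent at leading order; $\Gamma=O(N^{-2})$ or less left open | — | [15] |
| Maiani *et al.* | $\Gamma=O(N^{-3})$ or less | $\Gamma=O(N^{-3})$ | [16] |
| Lucha *et al.* | pairs, $\Gamma=O(N^{-2})$ | $\Gamma=O(N^{-2})$ | [4] |
| Lucha *et al.* | disfavoured if built from diquarks | — | [17] |
| This work | absent at every order | absent at every order (open flavour) | |

The closest earlier exclusions are those of Refs. [15,17]. The first concerns only the leading connected amplitude. The second assumes a diquark–antidiquark structure and a pole in the leading diagrams with four-quark cuts, and it explicitly leaves higher orders and cryptoexotic states open.

Counting states thermally is an old idea [5]. Products like (4) are familiar from weakly coupled large-$N$ theories on a sphere [18]. Megías, Ruiz Arriola and Salcedo [19] counted colour singlets in a constituent-quark partition function, but left the status of tetraquarks undecided.

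Our result has definite limits. Theorem 2 applies far from the continuum, where (A) and (B) remain premises. Because $N\to\infty$ is taken at fixed box size, energy and quark masses, we do not exclude:

* molecules whose binding energy vanishes and whose size diverges with $N$, like the near-threshold state of two-dimensional QCD [20];
* states whose masses grow with $N$, or which need quark-mass ratios of order $N$ [21];
* tetraquarks at $N_{\rm c}=3$.

For an observed tetraquark with open flavour, the implication is that it cannot stay narrow, compact and of finite mass as $N_{\rm c}$ grows.
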